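\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\renewcommand\Re{\operatorname{Re}}

\begin{document}
\title[Outliers via Self-Avoiding Paths]{On Outliers of Deformed Wigner Matrices: A Short Proof via Self-Avoiding Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Pizzo, Renfrew, and Soshnikov on the location, the size of the fluctuations, and the limiting distribution of the outliers of finite rank deformations of Wigner matrices, under their moment assumptions. The key resolvent estimate is obtained directly on the real axis, from an explicit approximate inverse whose terms are orthogonal in $L^2$. The only facts about random matrices that we assume are the semicircle law and the convergence of the norm of the undeformed matrix.
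\end{abstract}
\maketitle

\section{\bf Introduction and Formulation of Main Results}
\label{sec:intro}

Consider a real symmetric ($\beta=1$) or Hermitian ($\beta=2$) Wigner matrix $X_N=\frac1{\sqrt N}W_N$. The entries $W_{ij}$, $1\le i\le j\le N$, of $W_N$ are independent and centered. Their laws may depend on $i,j,N$, subject to
\begin{equation}
\label{moments}
\E|W_{ij}|^2=\sigma^2>0\quad(i\ne j),\qquad
\sup_{i\ne j,\,N}\E|W_{ij}|^5<\infty,\qquad
\sup_{i,N}\E|W_{ii}|^3<\infty .
\end{equation}
When $\beta=2$, the real and imaginary parts of each off-diagonal entry are independent and have variance $\sigma^2/2$.

Two classical facts hold in this setting. First, the empirical distribution of the eigenvalues of $X_N$ tends weakly, in probability, to the semicircle law on $[-2\sigma,2\sigma]$ (see \cite[Chapter 2]{BS}). Second,
\begin{equation}
\label{norm}
\|X_N\|\to2\sigma\quad\text{in probability}.
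\end{equation}
This is the theorem of Bai and Yin \cite{BYin}; see \cite[Proposition 2.1]{ORS} for entries that are not identically distributed. We need the Stieltjes transform of the semicircle law only at real points $x>2\sigma$, where
\begin{equation}
\label{g}
g_\sigma(x)=\frac{x-\sqrt{x^2-4\sigma^2}}{2\sigma^2},\qquad
x=\sigma^2g_\sigma(x)+\frac1{g_\sigma(x)} .
\end{equation}
It decreases from $1/\sigma$ to $0$ on $(2\sigma,\infty)$.

Our subject is the deformed matrix
\[
M_N=X_N+A_N,
\]
with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$. The matrix $A_N$ is deterministic and Hermitian, of fixed rank $r$. Its distinct eigenvalues $\theta_1>\dots>\theta_J$ do not depend on $N$. Neither do their multiplicities $k_j$, apart from that of the eigenvalue $0$. Let $J_+$ and $J_-$ count the indices $j$ with $\theta_j>\sigma$ and with $\theta_j<-\sigma$, respectively. Put $n_j=k_1+\dots+k_{j-1}$ and, for $|\theta_j|>\sigma$,
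\[
\rho_j=\theta_j+\frac{\sigma^2}{\theta_j},\qquad
c_{\theta_j}=\frac{\theta_j^2}{\theta_j^2-\sigma^2}.
\]

Such deformations were studied in \cite{FK}, \cite{P}, \cite{FP}, and \cite{BGM}, among other papers. Capitaine, Donati-Martin, and F\'eral \cite{CDF}, \cite{CDF1} found the limits and the fluctuations of the outliers for symmetric entry distributions that satisfy a Poincar\'e inequality. Pizzo, Renfrew, and Soshnikov \cite{PRS} replaced these hypotheses by (\ref{moments}). We reprove all of their theorems on outliers, namely Theorems 1.1--1.5 of \cite{PRS}.

\begin{theorem}
\label{thm:limits}
The following limits hold in probability.
\begin{enumerate}[(a)]
\item If $|\theta_j|>\sigma$, then $\lambda_{n_j+i}\to\rho_j$ for $1\le i\le k_j$.
\item $\lambda_{k_1+\dots+k_{J_+}+1}\to2\sigma$ and $\lambda_{k_1+\dots+k_{J-J_-}}\to-2\sigma$.
\end{enumerate}
\end{theorem}

The central result gives the size of the fluctuations, with no assumption on the eigenvectors of $A_N$. We say that a law on $\R$ or $\C=\R^2$ satisfies the Poincar\'e inequality with constant $\upsilon>0$ if $\V f\le\upsilon^{-1}\E|\nabla f|^2$ for all $f\in C^1$, where $\V$ denotes the variance.

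\begin{theorem}
\label{thm:tight}
If $\theta_j>\sigma$, then the vectors
\[
\Big(\sqrt N(\lambda_{n_j+i}-\rho_j),\ i=1,\dots,k_j\Big)
\]
form a tight sequence. If, moreover, the laws of all the entries $W_{ab}$ satisfy the Poincar\'e inequality with a constant $\upsilon>0$ independent of $a,b,N$, then there is a deterministic $C$ such that almost surely, for all large $N$,
\begin{equation}
\label{as}
|\lambda_{n_j+i}-\rho_j|\le\frac{C\log N}{\sqrt N},\qquad i=1,\dots,k_j .
\end{equation}
\end{theorem}

The limiting distribution does depend on the eigenvectors. Fix $j$ with $\theta_j>\sigma$, and let $V=V_N$ be an $N\times k_j$ matrix whose columns are orthonormal eigenvectors of $A_N$ for $\theta_j$. The following two cases come from \cite{CDF1}.

\smallskip
{\bf Case A.} Only the first $K$ rows of $V$ can be nonzero, where $K$ is fixed, and they form a $K\times k_j$ matrix $U_j$ that does not depend on $N$.

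\smallskip
{\bf Case B.} The largest modulus of an entry of $V$ tends to zero.

\begin{theorem}
\label{thm:A}
In Case A, suppose that the law of the upper-left $K\times K$ corner $W^{(K)}$ of $W_N$ does not depend on $N$, and that the limits
\[
\kappa_4(s)=\lim_{N\to\infty}\frac1N\sum_{l\ne s}\E|W_{sl}|^4-(4-\beta)\sigma^4,\qquad 1\le s\le K,
\]
exist. Then
\begin{equation}
\label{vector}
\Big(c_{\theta_j}\sqrt N(\lambda_{n_j+i}-\rho_j),\ i=1,\dots,k_j\Big)
\end{equation}
converges in law to the ordered eigenvalues of $U_j^*(W^{(K)}+H)U_j$. Here $H$ is a centered Gaussian real symmetric (Hermitian) matrix, independent of $W^{(K)}$. Its entries on and above the diagonal are independent, with
\begin{equation}
\label{H}
\E H_{ss}^2=\frac{\kappa_4(s)}{\theta_j^2}+\frac2\beta\,\frac{\sigma^4}{\theta_j^2-\sigma^2},\qquad
\E|H_{st}|^2=\frac{\sigma^4}{\theta_j^2-\sigma^2}\quad(s<t).
\end{equation}
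For $\beta=2$ and $s<t$, the real and imaginary parts of $H_{st}$ are i.i.d.
\end{theorem}

\begin{theorem}
\label{thm:B}
In Case B, suppose that $V$ has $o(\sqrt N)$ nonzero rows, and that $V$ is real if $\beta=1$. Then (\ref{vector}) converges in law to the ordered eigenvalues of a $k_j\times k_j$ GOE (GUE) matrix whose entries have variance $\sigma^2c_{\theta_j}$ off the diagonal and $\frac2\beta\sigma^2c_{\theta_j}$ on it.
\end{theorem}

\begin{remark}
Theorem \ref{thm:A} is Theorem 1.4 of \cite{PRS}, and its i.i.d.\ case is Theorem 1.3 there. Theorem \ref{thm:B} contains Theorem 1.5 of \cite{PRS}, which is stated for i.i.d.\ entries and in which real eigenvectors are understood when $\beta=1$. Theorems 1.6 and 1.7 of \cite{PRS} are auxiliary results on the undeformed matrix. We neither use nor reprove them.
\end{remark}

We now describe the two ingredients of the proofs. For $x>2\sigma$, let
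\[
\Omega_x=\{\|X_N\|\le\sigma+x/2\},\qquad R(x)=(x-X_N)^{-1}.
\]
By (\ref{norm}), $\P(\Omega_x)\to1$. On $\Omega_x$ the matrix $R(x)$ is positive definite, with norm at most $(x/2-\sigma)^{-1}$. Its definition off $\Omega_x$ will not matter.

\begin{proposition}
\label{prop:iso}
For each $x>2\sigma$ there is a constant $C$ such that, for all $N$ and all deterministic unit vectors $u,v\in\C^N$,
\begin{equation}
\label{iso}
\E\Big[\big|\langle u,R(x)v\rangle-g_\sigma(x)\langle u,v\rangle\big|^2\,\one_{\Omega_x}\Big]\le\frac CN .
\end{equation}
\end{proposition}

The second ingredient is Proposition 1.1 of \cite{PRS}, for which we give a different proof.

\begin{proposition}
\label{prop:red}
Let $\theta_j>\sigma$, and let $y_1\ge\dots\ge y_{k_j}$ be the eigenvalues of
\[
\Xi=\sqrt N\,V^*\big(R(\rho_j)-\theta_j^{-1}\big)V .
\]
Then $c_{\theta_j}\sqrt N(\lambda_{n_j+i}-\rho_j)-\theta_j^2y_i\to0$ in probability for $1\le i\le k_j$.
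\end{proposition}

Most of the work in \cite{PRS} goes into an estimate of the type (\ref{iso}). The mean and the variance of $\langle u,R(z)v\rangle$ are bounded for non-real $z$ by cumulant expansions, and the bounds are moved to the real axis by the Helffer--Sj\"ostrand formula. A net argument then gives the uniformity in $x$ needed to solve a determinant equation for the outliers. The limit law in Case A is imported from \cite{PRS1} and \cite{ORS}. Renfrew and Soshnikov \cite{RS} build on this proof to weaken the moment assumptions and to treat Case B in general. Knowles and Yin \cite{KY1}, \cite{KY2} obtain much finer results from the isotropic local semicircle law, for entries with subexponential tails. The polynomial approximation arguments of Au \cite{Au} and of Geng, He, Liu, and Zou \cite{GHLZ} give the limits of the outliers in more general models, but not their fluctuations.

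Here we write down an approximate inverse of $x-X_N$, the generating function of self-avoiding paths, and prove (\ref{iso}) by orthogonality. The columns of $R(\rho_j)V$ then serve as approximate eigenvectors of $M_N$, so the rate in (\ref{iso}) is needed at the single point $\rho_j$. We use no cumulant expansion, complex spectral parameter, net, or local law.

The path sum is not new. The closest earlier work is that of Brennecke, Schertzer, Xu, and Yau \cite{BSXY} on the Sherrington--Kirkpatrick model. They show for the GOE that the same sum is an approximate inverse, with a residual whose Hilbert--Schmidt norm is bounded in $L^2$. By symmetry, this amounts to the Gaussian case of the bound on $Dv$ in Section \ref{sec:paths}. We observe that the bound holds for every fixed vector under a fourth moment assumption, without symmetry or identical distribution, and that it is all the outlier problem requires. Chebyshev recursions for path sums are familiar from the non-backtracking setting \cite{FS}, and self-avoiding paths have been used to estimate planted signals \cite{M}, \cite{DHS}. The combination of a Schur complement with a central limit theorem for quadratic forms in Section \ref{sec:law} follows \cite{BY}, \cite{CDF}, \cite{CDF1}, and \cite{PRS1}. Lemma \ref{lem:trace} is an elementary instance of fluctuation averaging \cite{EYY}.

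Section \ref{sec:paths} contains the proof of Proposition \ref{prop:iso}. Theorem \ref{thm:limits}, Proposition \ref{prop:red}, and Theorem \ref{thm:tight} are deduced in Section \ref{sec:outliers}, and Theorems \ref{thm:A} and \ref{thm:B} in Section \ref{sec:law}. Three standard tools are collected in the Appendix.

By scaling, we assume from now on that $\sigma=1$. We write $g=g_1$ and usually drop the subscript $N$. Constants $C$ may change from line to line and never depend on $N$. The notation $Z=O_P(a_N)$ means that $\|Z\|/a_N$ is tight, and $Z=o_P(1)$ means that $\|Z\|\to0$ in probability. The Hilbert--Schmidt norm and the trace norm are denoted by $\|\cdot\|_{HS}$ and $\|\cdot\|_1$.

\section{\bf Self-Avoiding Paths and the Resolvent Sesquilinear Form}
\label{sec:paths}

For $n\ge0$, let $\cP_n$ be the set of sequences $\gamma=(i_0,\dots,i_n)$ of \emph{distinct} indices from $\{1,\dots,N\}$. Define
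\[
X_\gamma=X_{i_0i_1}X_{i_1i_2}\cdots X_{i_{n-1}i_n},\qquad
(S_n)_{ab}=\sum_{\gamma\in\cP_n:\ i_0=a,\ i_n=b}X_\gamma .
\]
Thus $S_0=I$, and $S_n=0$ for $n\ge N$. We also put $S_{-1}=0$. The next lemma says that these matrices almost satisfy the Chebyshev recursion.

\begin{lemma}
\label{lem:paths}
Let $D_n=XS_n-S_{n+1}-S_{n-1}$. For deterministic unit vectors $u,v$,
\begin{align}
\label{path1}
\E|\langle u,S_nv\rangle|^2&\le 2/N, && n\ge1,\\
\label{path2}
\E\|D_nv\|^2&\le C(n+1)^2/N, && n\ge0,
\end{align}
where $C$ depends only on $\sup_{a\ne b}\E|W_{ab}|^4$ and $\sup_a\E W_{aa}^2$.
\end{lemma}

\begin{proof}
An \emph{edge} is an unordered pair $\{a,b\}$, where $a=b$ is allowed. A \emph{monomial} supported on a set of edges is a constant times a product with one factor for each of these edges, the factor being a centered square integrable function of the corresponding entry of $X$. Monomials with different supports are orthogonal, because an edge that lies in only one support contributes an independent centered factor. Hence, for monomials $F_\alpha$,
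\begin{equation}
\label{orth}
\E\Big|\sum_\alpha F_\alpha\Big|^2\le2\sum_\alpha\E|F_\alpha|^2
\quad\text{if no support occurs more than twice.}
\end{equation}

For $n\ge1$, the edges of $\gamma\in\cP_n$ determine $\gamma$ up to reversal, and $\E|X_\gamma|^2=N^{-n}$. Therefore
\[
\E|\langle u,S_nv\rangle|^2\le2N^{-n}\sum_{\gamma\in\cP_n}|u_{i_0}|^2|v_{i_n}|^2\le\frac2N,
\]
which is (\ref{path1}). We also have, for $n\ge0$,
\begin{equation}
\label{count}
\sum_{\gamma\in\cP_n}|v_{i_n}|^2\le N^n .
\end{equation}
Applying (\ref{orth}) to each coordinate, we get in particular $\E\|S_nv\|^2\le2$.

To prove (\ref{path2}), write $(XS_nv)_a=\sum_{\gamma\in\cP_n}X_{ai_0}X_\gamma v_{i_n}$. The paths that avoid $a$ contribute $(S_{n+1}v)_a$. Every other path has $i_m=a$ for exactly one $m$. Thus
\[
XS_nv=S_{n+1}v+\sum_{m=0}^nT_m,\qquad
(T_m)_a=\sum_{\gamma\in\cP_n:\ i_m=a}X_{i_mi_0}X_\gamma v_{i_n}.
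\]

Suppose that $m\ne1$. Then $\{i_m,i_0\}$ is not an edge of $\gamma$, so each term of $(T_m)_a$ is a monomial with $n+1$ edges. Its second moment is at most $CN^{-n-1}|v_{i_n}|^2$. Its support is a cycle through $a$ (a loop if $m=0$) with a tail of length $n-m$ attached at $a$. Given $a$, this support determines $\gamma$ up to the orientation of the cycle. By (\ref{orth}) and (\ref{count}), $\E\|T_m\|^2\le C/N$.

Suppose that $m=1$, so $n\ge1$. Then $X_{i_1i_0}X_\gamma=|X_{i_0i_1}|^2X_{\gamma'}$, where $\gamma'=(i_1,\dots,i_n)$. Each $\gamma'\in\cP_{n-1}$ arises from $N-n$ choices of $i_0$. Centering $|X_{i_0i_1}|^2$ therefore gives
\[
T_1=\Big(1-\frac nN\Big)S_{n-1}v+T_1',\qquad
(T_1')_a=\sum_{\gamma\in\cP_n:\ i_1=a}\Big(|X_{i_0i_1}|^2-\frac1N\Big)X_{\gamma'}v_{i_n}.
\]
Each term of $(T_1')_a$ is a monomial supported on the edges of $\gamma$, and its second moment is again at most $CN^{-n-1}|v_{i_n}|^2$. So $\E\|T_1'\|^2\le C/N$ as well.

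We have $D_0v=T_0$, and $D_nv=\sum_{m\ne1}T_m+T_1'-\frac nNS_{n-1}v$ for $n\ge1$. The triangle inequality in $L^2$ now gives (\ref{path2}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
Let $g=g(x)\in(0,1)$, and consider the finite sums
\[
\Psi=\sum_{n\ge0}g^{n+1}S_n,\qquad D=\sum_{n\ge0}g^{n+1}D_n .
\]
Since $x=g+1/g$, the definition of $D_n$ gives
\[
(x-X)\Psi=\sum_{n\ge0}(g^n+g^{n+2})S_n-\sum_{n\ge0}g^{n+1}(S_{n+1}+S_{n-1})-D=I-D .
\]
On $\Omega_x$ we thus have $R(x)=\Psi+R(x)D$, and hence
\[
\big|\langle u,R(x)v\rangle-g\langle u,v\rangle\big|
\le\sum_{n\ge1}g^{n+1}|\langle u,S_nv\rangle|+C\|Dv\| .
\]
By Lemma \ref{lem:paths}, both terms on the right have $L^2$ norm at most $CN^{-1/2}\sum_{n\ge0}(n+1)g^n$, and this series converges.
\end{proof}

We record one consequence. For $h>0$ we have $\Omega_x\subset\Omega_{x+h}$, and on $\Omega_x$
\[
\Big\|R(x)^2-\frac{R(x)-R(x+h)}h\Big\|=h\,\|R(x)^2R(x+h)\|\le Ch .
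\]
Apply (\ref{iso}) at $x$ and at $x+h$, let $N\to\infty$, and then let $h\to0$. This shows that
\begin{equation}
\label{iso2}
\sup_{\|u\|=\|v\|=1}\E\Big[\big|\langle u,R(x)^2v\rangle+g'(x)\langle u,v\rangle\big|^2\,\one_{\Omega_x}\Big]\to0 .
\end{equation}

\section{\bf Location of the Outliers and the Size of Their Fluctuations}
\label{sec:outliers}

Write $A=U\Theta U^*$, where $U$ is $N\times r$ with orthonormal columns and $\Theta$ is the diagonal matrix of the nonzero eigenvalues of $A$. For $\theta_j>1$, (\ref{g}) gives
\begin{equation}
\label{grho}
g(\rho_j)=\frac1{\theta_j},\qquad g'(\rho_j)=-\frac1{\theta_j^2-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
We count eigenvalues by the Birman--Schwinger principle. Fix $x>2$ different from $\rho_1,\dots,\rho_{J_+}$, and let $R=R(x)$. On $\Omega_x$,
\[
R^{1/2}(M-x)R^{1/2}=R^{1/2}U\Theta U^*R^{1/2}-I .
\]
By Sylvester's law of inertia, $M$ has as many eigenvalues above $x$ as $R^{1/2}U\Theta U^*R^{1/2}$ has above $1$. The nonzero eigenvalues of the latter matrix are those of the $r\times r$ matrix $\Theta U^*RU$, which tends to $g(x)\Theta$ in probability by (\ref{iso}). No eigenvalue of $g(x)\Theta$ equals $1$, and $g(x)\theta_j>1$ exactly when $j\le J_+$ and $\rho_j>x$. Hence, with probability tending to one,
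\[
\#\{l:\lambda_l>x\}=\sum_{j\le J_+:\ \rho_j>x}k_j .
\]
Since $x$ is arbitrary, this proves (a) for $\theta_j>1$, as well as the upper bound in the first limit of (b). For the lower bound, Weyl's inequalities show that $\lambda_l$ is at least the $(l+r)$-th largest eigenvalue of $X$. For fixed $l$, that eigenvalue tends to $2$ by the semicircle law and (\ref{norm}). The remaining statements follow on replacing $M$ by $-M$.
\end{proof}

For the rest of the paper we fix $j$ with $\theta_j>1$ and write
\[
\theta=\theta_j,\quad\rho=\rho_j,\quad c=c_{\theta_j},\quad R=R(\rho),\quad\Omega=\Omega_\rho .
\]

\begin{proof}[Proof of Proposition \ref{prop:red}]
We apply the Rayleigh--Ritz method to the columns of $\Phi=\theta RV$. Write $\Phi=V+\Delta$, where $\Delta=(\theta R-I)V$. By (\ref{iso}) and (\ref{grho}), $U^*\Delta=O_P(N^{-1/2})$ and $\Xi=O_P(1)$. Since $(X-\rho)\Phi=-\theta V=-AV$, we obtain
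\begin{align}
\label{ritz1}
(M-\rho)\Phi&=A\Delta=O_P(N^{-1/2}),\\
\label{ritz2}
\Phi^*(M-\rho)\Phi&=\theta V^*\Delta+\Delta^*A\Delta=N^{-1/2}\theta^2\,\Xi+O_P(N^{-1}).
\end{align}
In addition, (\ref{iso2}) and (\ref{grho}) give
\begin{equation}
\label{ritz3}
\Phi^*\Phi=\theta^2V^*R^2V=cI+o_P(1).
\end{equation}

Let the columns of $\Pi$ be orthonormal eigenvectors of $M$ for $\lambda_{n_j+1},\dots,\lambda_{n_j+k_j}$, and let $\Lambda$ be the diagonal matrix with entries $\lambda_{n_j+i}-\rho$. Decompose $\Phi=\Pi T+\Phi_\perp$, where $T=\Pi^*\Phi$ is a $k_j\times k_j$ matrix. By Theorem \ref{thm:limits} there is $\delta>0$ such that, with probability tending to one, all other eigenvalues of $M$ are at distance at least $\delta$ from $\rho$. On this event, by (\ref{ritz1}),
\[
\delta\|\Phi_\perp\|\le\|(M-\rho)\Phi_\perp\|\le\|(M-\rho)\Phi\|=O_P(N^{-1/2}).
\]
So $\Phi_\perp$ contributes only $O_P(N^{-1})$ to the left sides of (\ref{ritz2}) and (\ref{ritz3}), and there are no cross terms. Therefore
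\[
\sqrt N\,T^*\Lambda T=\theta^2\,\Xi+o_P(1),\qquad T^*T=cI+o_P(1).
\]
In the polar decomposition $T=\mathcal O|T|$, with $\mathcal O$ unitary, we thus have $|T|=\sqrt c\,I+o_P(1)$. Since $\Xi=O_P(1)$, it follows that
\[
c\sqrt N\,\mathcal O^*\Lambda\mathcal O=\theta^2\,\Xi+o_P(1).
\]
The ordered eigenvalues of a Hermitian matrix are $1$-Lipschitz in the operator norm, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Let $F_N=\sqrt N(\lambda_{n_j+i}-\rho)$. This sequence is tight by Proposition \ref{prop:red}, because $\Xi=O_P(1)$.

Now assume the Poincar\'e inequality. As a function of $(W_{ab})_{a\le b}$, $F_N$ is $\sqrt2$-Lipschitz in the Euclidean norm. By (\ref{conc}), there is $\alpha>0$ such that
\[
\P(|F_N-\E F_N|\ge t)\le Ce^{-\alpha t}\qquad\text{for all $N$ and $t>0$}.
\]
Both $F_N$ and $F_N-\E F_N$ are thus tight, so the numbers $\E F_N$ are bounded. Taking $t=2\alpha^{-1}\log N$ and using the Borel--Cantelli lemma, we get (\ref{as}).
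\end{proof}

\begin{remark}
Under the Poincar\'e inequality, the same concentration bound gives $\lambda_l-\E\lambda_l\to0$ almost surely for any choice of $l=l(N)$. The limits in Theorem \ref{thm:limits} then hold almost surely.
\end{remark}

\section{\bf Proof of Theorems \ref{thm:A} and \ref{thm:B}}
\label{sec:law}

By Proposition \ref{prop:red}, it remains to find the limit law of $\theta^2\,\Xi$. In both theorems $\Xi$ involves only a small principal block of $R$, and we begin by expanding such a block.

Let $\cI$ be a set of $K$ indices, $1\le K<N$. A subscript $\cI$ denotes the corresponding principal submatrix. Listing the indices in $\cI$ first, write
\begin{equation}
\label{block}
X=\begin{pmatrix}X_\cI&Y^*\\ Y&X'\end{pmatrix}.
\end{equation}
Put $B=(\rho-X')^{-1}$ if $\|X'\|\le1+\rho/2$, which is the case on $\Omega$, and $B=0$ otherwise. Then $\|B\|\le C$, and $X_\cI$, $Y$, $B$ are independent. On $\Omega$, the matrix $R-(0\oplus B)$ has bounded norm and, by (\ref{schur}), rank at most $K$. Hence
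\begin{equation}
\label{RB}
|\Tr R-\Tr B|\le CK,\qquad\|R-(0\oplus B)\|_{HS}^2\le CK\qquad\text{on }\Omega .
\end{equation}

Throughout this section, $G$ is a deterministic Hermitian matrix indexed by $\cI$, real if $\beta=1$. Define
\[
q(G)=\sqrt N\Big(\Tr(GY^*BY)-\frac1N\Tr B\,\Tr G\Big),\qquad
\tau=\sqrt N\Big(\frac1N\Tr R-\frac1\theta\Big).
\]
Given $B$, the variable $q(G)$ is a centered quadratic form in independent variables:
\begin{equation}
\label{qform}
q(G)=w^*Pw-\Tr P,\qquad w=(W_{ls})_{l\notin\cI,\,s\in\cI},\qquad P=N^{-1/2}B\otimes G^{T}.
\end{equation}
With $\kappa_{ls}=\E|W_{ls}|^4-(4-\beta)$, formula (\ref{qvar}) gives
\begin{equation}
\label{condvar}
\E\big(q(G)^2\mid B\big)=\frac2\beta\|G\|_{HS}^2\frac{\Tr B^2}N
+\sum_{s\in\cI}G_{ss}^2\,\frac1N\sum_{l\notin\cI}\kappa_{ls}B_{ll}^2\le C\|G\|_{HS}^2 .
\end{equation}

\begin{lemma}
\label{lem:block}
On $\Omega$ we have
\begin{equation}
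\label{expansion}
\theta^2\sqrt N\,\Tr\big(G(R_\cI-\theta^{-1})\big)=\Tr(GW_\cI)+q(G)+\tau\Tr G+\varepsilon ,
\end{equation}
where $\E[|\varepsilon|\one_\Omega]\le C\|G\|_1K/\sqrt N$, and $C$ does not depend on $\cI$, $K$, or $G$.
\end{lemma}

\begin{proof}
Since $\rho=\theta+\theta^{-1}$, formula (\ref{schur}) reads $R_\cI^{-1}=\theta-Q$ with $Q=X_\cI+Y^*BY-\theta^{-1}$. Put $F=\theta R_\cI-I$. Multiplying out $FR_\cI^{-1}F$, we find
\[
\theta^2(R_\cI-\theta^{-1})=Q+FR_\cI^{-1}F .
\]
By (\ref{RB}), $\sqrt N\Tr(GQ)$ differs from the sum of the first three terms on the right of (\ref{expansion}) by at most $C\|G\|_1K/\sqrt N$.

Next, $\|R_\cI^{-1}\|\le C$ on $\Omega$, because $R\ge\|\rho-X\|^{-1}I$ there. For a deterministic unit vector $u\in\C^\cI$, we apply (\ref{iso}) to each of the $K$ coordinates of $Fu$ and get $\E[\|Fu\|^2\one_\Omega]\le CK/N$. Letting $u$ run over an orthonormal eigenbasis of $G$, we conclude that
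\[
\E\big[|\Tr(GFR_\cI^{-1}F)|\one_\Omega\big]\le C\|G\|_1K/N .\qedhere
\]
\end{proof}

The same expansion shows that $\tau$ is negligible.

\begin{lemma}
\label{lem:trace}
$\tau\to0$ in probability.
\end{lemma}

\begin{proof}
Take $G=I/K$ in (\ref{expansion}). Then $\Tr G=\|G\|_1=1$, while $\Tr(GW_\cI)$ and $q(G)$ have second moments at most $C/K$. Hence
\[
\E\Big[\Big|\theta^2\sqrt N\Big(\frac1K\sum_{s\in\cI}R_{ss}-\frac1\theta\Big)-\tau\Big|\one_\Omega\Big]
\le\frac C{\sqrt K}+\frac{CK}{\sqrt N}.
\]
The average of the expression inside the absolute value over all sets $\cI$ of size $K$ is $(\theta^2-1)\tau$. So $(\theta^2-1)\E[|\tau|\one_\Omega]$ obeys the same bound. Let $N\to\infty$ and then $K\to\infty$.
\end{proof}

Now let $\cI$ and $G$ depend on $N$, with $K=o(\sqrt N)$ and $\|G\|_1$ bounded. The two lemmas give
\begin{equation}
\label{final}
\theta^2\sqrt N\,\Tr\big(G(R_\cI-\theta^{-1})\big)=\Tr(GW_\cI)+q(G)+o_P(1),
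\end{equation}
and the two main terms on the right are independent.

To identify the limit of $q(G)$, average (\ref{iso}) and (\ref{iso2}) over the coordinate vectors $u=v=e_l$, and pass from $R$ to $B$ by the Hilbert--Schmidt bound in (\ref{RB}). This gives
\[
\frac1N\sum_{l\notin\cI}(B_{ll}-\theta^{-1})^2\to0,\qquad\frac1N\Tr B^2\to\frac1{\theta^2-1}
\]
in probability. The conditional variance (\ref{condvar}) is therefore $s_N^2+o_P(1)$, where
\begin{equation}
\label{sN}
s_N^2=\frac2\beta\,\frac{\|G\|_{HS}^2}{\theta^2-1}
+\frac1{\theta^2}\sum_{s\in\cI}G_{ss}^2\,\frac1N\sum_{l\notin\cI}\kappa_{ls}.
\end{equation}
The matrix $P$ in (\ref{qform}) has dimension at most $N^2$, and satisfies $\|P\|\le CN^{-1/2}$ and $\|P\|_{HS}\le C$. We apply Lemma \ref{lem:clt} conditionally on $B$, along subsequences on which the above $o_P(1)$ tends to zero almost surely. By dominated convergence for the characteristic functions,
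\begin{equation}
\label{qlimit}
q(G)\to\mathcal N(0,s_\infty^2)\ \text{ in law, whenever }\ s_N^2\to s_\infty^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\cI=\{1,\dots,K\}$ and a fixed $G$. By (\ref{sN}) and (\ref{H}),
\[
s_N^2\to\frac2\beta\,\frac{\|G\|_{HS}^2}{\theta^2-1}+\frac1{\theta^2}\sum_{s=1}^KG_{ss}^2\,\kappa_4(s)=\V\,\Tr(GH).
\]
By (\ref{final}), (\ref{qlimit}), and the Cram\'er--Wold theorem, $\theta^2\sqrt N(R_\cI-\theta^{-1})$ converges in law to $W^{(K)}+H$, with independent summands. Hence $\theta^2\,\Xi$ converges in law to $U_j^*(W^{(K)}+H)U_j$, and Proposition \ref{prop:red} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\cI$ index the nonzero rows of $V$. Fix a Hermitian $k_j\times k_j$ matrix $\Gamma$, real if $\beta=1$, and take $G=(V\Gamma V^*)_\cI$. The left side of (\ref{final}) is then $\theta^2\Tr(\Gamma\Xi)$. We have $\|G\|_1=\|\Gamma\|_1$, $\|G\|_{HS}=\|\Gamma\|_{HS}$, and $\eta_N:=\max_{s,t}|G_{st}|\to0$. Consequently
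\[
\sum_sG_{ss}^2\le\eta_N\|\Gamma\|_1\to0,\qquad
\sum_{s,t}|G_{st}|^3\le\eta_N\|\Gamma\|_{HS}^2\to0 .
\]
By Lyapunov's theorem, the sum of independent variables
\[
\Tr(GW_\cI)=\sum_sG_{ss}W_{ss}+2\sum_{s<t}\Re(G_{ts}W_{st})
\]
tends in law to $\mathcal N(0,\frac2\beta\|\Gamma\|_{HS}^2)$. By (\ref{qlimit}), $q(G)$ tends in law to $\mathcal N(0,\frac2\beta\|\Gamma\|_{HS}^2/(\theta^2-1))$. The variances add up to $\frac2\beta c\|\Gamma\|_{HS}^2$, which is the variance of $\Tr(\Gamma Z)$ for the GOE (GUE) matrix $Z$ of the theorem. Thus $\theta^2\,\Xi\to Z$ in law, and we conclude by Proposition \ref{prop:red}.
\end{proof}

\section{\bf Appendix}
\label{sec:app}

We first state the Schur complement formula. In the notation (\ref{block}), if $R=(\rho-X)^{-1}$ and $B=(\rho-X')^{-1}$ exist, then
\begin{equation}
\label{schur}
R_\cI=(\rho-X_\cI-Y^*BY)^{-1},\qquad
R=\begin{pmatrix}0&0\\0&B\end{pmatrix}
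+\begin{pmatrix}I\\BY\end{pmatrix}R_\cI\begin{pmatrix}I&Y^*B\end{pmatrix}.
\end{equation}

Next, consider a product of laws that each satisfy the Poincar\'e inequality with constant $\upsilon$. The product satisfies it with the same constant. As a consequence, every real $L$-Lipschitz function $F$ obeys
\begin{equation}
\label{conc}
\P(|F-\E F|\ge t)\le C_0\exp(-c_0\sqrt\upsilon\,t/L),\qquad t>0,
\end{equation}
with absolute constants $C_0,c_0>0$; see \cite[Section 4.4.1]{AGZ}.

The last tool is a version of the classical central limit theorem for quadratic forms (compare \cite{Wh} and the appendix to \cite{CDF} by Baik and Silverstein). We include the usual martingale proof.

\begin{lemma}
\label{lem:clt}
Let $w=(w_1,\dots,w_n)$ have independent coordinates, each satisfying the assumptions on an off-diagonal entry of $W_N$ with $\sigma=1$. Let $P$ be a deterministic Hermitian matrix, real if $\beta=1$. Then
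\begin{equation}
\label{qvar}
\V(w^*Pw)=\frac2\beta\|P\|_{HS}^2+\sum_a\big(\E|w_a|^4-(4-\beta)\big)P_{aa}^2 .
\end{equation}
Suppose that, along a sequence of such pairs with $n\to\infty$, the fifth moments and $\|P\|_{HS}$ stay bounded, $\|P\|\log n\to0$, and (\ref{qvar}) tends to $s^2$. Then $w^*Pw-\Tr P$ tends in law to $\mathcal N(0,s^2)$.
\end{lemma}

\begin{proof}
The variable $w^*Pw-\Tr P$ is the sum of the orthogonal terms $P_{aa}(|w_a|^2-1)$ and $2\Re(P_{ab}\bar w_aw_b)$, $a<b$. Their variances are $P_{aa}^2(\E|w_a|^4-1)$ and $\frac4\beta|P_{ab}|^2$. Since $1+\frac2\beta=4-\beta$, this gives (\ref{qvar}).

For the limit we may assume that $s>0$. By separating real and imaginary parts, we may also assume that $\beta=1$. Let $L$ be the strictly lower triangular part of $P$. Then
\[
\|L\|\le\lceil\log_2n\rceil\,\|P\|\to0 .
\]
Indeed, split the indices into two halves. The lower-left block of $L$ has norm at most $\|P\|$, and the rest of $L$ is the direct sum of the triangular parts of the two diagonal blocks of $P$. The inequality follows by induction.

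Now $w^*Pw-\Tr P$ is the sum of the martingale differences
\[
d_a=P_{aa}(w_a^2-1)+2w_a(Lw)_a .
\]
By the martingale central limit theorem \cite[Theorem 35.12]{Bi}, it suffices to show that $\sum_a\E|d_a|^{5/2}\to0$ and that the sum of the conditional variances tends to $s^2$ in probability. Since $\E(Lw)_a^4\le C\|Pe_a\|^4$, we have
\[
\sum_a\E|d_a|^{5/2}\le C\sum_a\|Pe_a\|^{5/2}\le C\|P\|^{1/2}\|P\|_{HS}^2\to0 .
\]
With $b_a=P_{aa}\E w_a^3$, the sum of the conditional variances equals
\[
\sum_aP_{aa}^2\V(w_a^2)+4\langle b,Lw\rangle+4\|Lw\|^2 .
\]
Its mean is $\V(w^*Pw)$, which tends to $s^2$. By (\ref{qvar}) applied to $L^TL$, its variance is at most
\[
C\big(\|L^Tb\|^2+\|L^TL\|_{HS}^2\big)\le C\|L\|^2\|P\|_{HS}^2\to0 .\qedhere
\]
\end{proof}

\end{document}
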